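\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[D-Concavity or Universality]{D-Concavity or Universality:\\ an Alternative for Nonautonomous Cooperative\\ Models in Population Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analysis of critical transitions in nonautonomous scalar equations with Allee effect relies on a bound for the number of hyperbolic solutions which is independent of the time variation of the coefficients, and which comes from the concavity of the derivative.
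We prove that this mechanism is necessary, in any dimension.
To a coercive and bistable cooperative system or reaction-diffusion equation, whose environment can push the state in every direction, we attach a family of increasing maps of the real line.
If all of them have nonpositive Schwarzian derivative, then the number of attractive hyperbolic solutions is bounded over all the environments with a given compact range, and their basins have a uniform size.
Otherwise the model is universal: its period maps imitate every increasing interval map, it has arbitrarily many stable periodic states, and every monotone pattern of tipping among them occurs.
For scalar equations no coercivity or bistability is needed and the criterion is explicit: a bound exists if and only if a common choice of local coordinates makes all the vector fields monotone, concave or d-concave, up to time reversal. This is a converse of the theorem of Pliss.
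As applications, we find the exact limit of the d-concave picture for an Allee model with Holling type III predation, and we show that slow dispersal makes every N-shaped growth law universal.
\end{abstract}
\maketitle

\section{Introduction}
A critical transition is an abrupt passage of a system from one stable regime to another, triggered by a small change in its external conditions \cite{scheffer}. In the usual mathematical formulation, a transition equation joins a past equation to a future one, and the problem is to decide which attractor of the future is reached from each attractor of the past \cite{apw}. A preliminary task is therefore to know how many attractors there are. For autonomous limit equations this is often a count of equilibria. When the past and the future are themselves subject to a fluctuating environment, it is a hard dynamical problem.

Longo, N\'u\~nez, Obaya and Rasmussen \cite{lnor} treated nonautonomous limit equations of quadratic type. Due\~nas, N\'u\~nez and Obaya \cite{dno} did so for coercive scalar equations $x'=f(t,x)$ which are \emph{d-concave}, meaning that $x\mapsto f_x(t,x)$ is concave, and they applied the theory to populations with Allee effect (see also \cite{dno1,dno3}). Their complete list of tracking and tipping scenarios is possible because such an equation has at most three hyperbolic solutions, whatever the time dependence. This bound goes back to Pliss \cite{pliss} in the periodic case, and it reflects the sign of the Schwarzian derivative of the solution maps \cite{jager}.

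Two questions lie behind this theory. Is d-concavity a convenient sufficient condition, or is it the reason why a model has few stable states in all environments? And what replaces it when the population is distributed over several patches or over a continuous habitat?

The known answers are partial. Lins Neto \cite{lins} proved that cubic equations whose leading coefficient changes sign can have any number of periodic solutions, and Panov \cite{panov} showed that their period maps are essentially arbitrary. Many sufficient conditions for a bound are available for these equations; see the survey \cite{gasull}. For a fixed nonlinearity with additive forcing, Malta, Saldanha and Tomei \cite{mst} analyzed the convex and d-concave cases and found numerically a quartic example with six periodic solutions. Berkolaiko and Grinfeld \cite{bg} found five for a sigmoidal nonlinearity with sinusoidal forcing, and asked which conditions on the nonlinearity are necessary for a given bound. The work closest to ours is that of Asaoka, Shinohara and Turaev \cite{ast} on semigroups of interval maps, continued in \cite{ast2} for heterodimensional cycles. They discovered that, if the second and the Schwarzian derivatives of certain heteroclinic transition maps take both signs, then a \emph{generic perturbation} of the system has a very fast growth of periodic points and, in \cite{ast}, universal dynamics.

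In this paper we answer both questions by means of necessary and sufficient conditions. The model is fixed and is never perturbed: only the way in which the environment varies in time is at our disposal. The main standing assumption is that the environment is able to push the state in every direction, as happens when there is a migration or harvesting term.

The contents are organized as follows. Section~\ref{sec:prelim} introduces the two kinds of models that we consider, cooperative ordinary differential systems and reaction-diffusion equations, together with some elementary tools.

Section~\ref{sec:alt} contains the main result, Theorem~\ref{th:main}. We follow the principal unstable curve of an unstable equilibrium through an arbitrary stretch of environment, and we measure the outcome with the slow coordinate of a stable equilibrium. This produces an increasing real function, which we call a scalar response. For a coercive bistable model there are just two cases. In \textsc{Case D}, all the responses have nonpositive Schwarzian derivative, like the solution maps of a d-concave scalar equation. Then the number of attractive hyperbolic solutions is bounded in terms of the range of the environment alone, with no assumption of recurrence, and each of them attracts an order interval of fixed size. In \textsc{Case U}, a single response has positive Schwarzian derivative at a single point. Then the model is universal, and no finite list of tipping scenarios can exist for it.

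Section~\ref{sec:scalar} is devoted to scalar equations, without coercivity or bistability. Theorem~\ref{th:scalar} states that the number of hyperbolic solutions in compact sets is bounded if and only if there is a locally Lipschitz function $q$ for which one of the expressions
\[
 f'+q'f\,,\qquad f''+qf'+q'f\,,\qquad f'''+2qf'+q'f
\]
has one and the same sign for all the vector fields $f$ of the model. These inequalities express monotonicity, concavity and d-concavity in suitable coordinates. Thus the three classical mechanisms are the only ones.

Section~\ref{sec:pop} deals with populations subject to Allee effect. For the model with Holling type III predation of \cite{dno}, we compute the exact level of predation at which the maximal number of positive hyperbolic solutions jumps from two to infinity. We do the same for the gain of the sigmoidal law of \cite{bg}, where the jump is from a finite number. Finally, we show that both cases occur for reaction-diffusion equations. In particular, $u_t=d\Delta u+u-u^3+p(t,\xi)$ is universal on every bounded smooth domain if $d$ is small, although its reaction term is d-concave.

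Several ideas are borrowed. The scalar responses are the analogue of the transition maps of \cite{ast}, where the role of the two sign conditions was recognized. The generation of interval maps by Lie brackets is standard in geometric control theory (see e.g.~\cite{ac}). The estimate of the basins adapts the argument of Singer \cite{singer} for interval maps. The function $q$ is obtained as a supremum over trajectories, like the subactions of ergodic optimization \cite{clt}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Models, environments and hyperbolic solutions}
The states of a model form an open subset $X$ of a Banach space $E$, which carries the supremum norm and the pointwise order. We write $x\ll y$ if $y-x$ is everywhere strictly positive, $[x,y]$ for the order interval, and $\one$ for the element identically equal to $1$.

An \emph{ordinary model} is given by a product of open intervals $X\subseteq E=\R^n$ and a set $\F$ of $C^3$ vector fields on $X$, endowed with the topology of $C^3$ convergence on compact sets, such that
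\begin{enumerate}
\item[\textbf{h1}] for $f\in\F$ and $x\in X$, the matrix $Df(x)$ is irreducible and its off-diagonal entries are nonnegative (no condition if $n=1$);
\item[\textbf{h2}] for $x\in X$, the origin is interior to the convex hull of $\{f(x)\colon f\in\F\}$.
\end{enumerate}
A connected network of patches with dispersal and with an additive input in each patch is a typical example.

A \emph{parabolic model} is given by
\begin{equation}\label{eq:parab}
 u_t=d\Delta u+g(\xi,u)+p(\xi)\quad\text{in }\Omega\,,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega\,,
\end{equation}
where $\Omega$ is a bounded smooth domain of any dimension and $d>0$. The function $g$ and its first three derivatives with respect to $u$ are continuous on $\bar\Omega\times\R$, and $\operatorname{sign}(u)\,g(\xi,u)\to-\infty$ uniformly as $|u|\to\infty$. Here $X=E=C(\bar\Omega)$, solutions are understood in the mild sense, and $\F$ is the set of right-hand sides obtained as $p$ varies in $E$, with the topology of $E$.

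In both cases, an \emph{environment} is a piecewise continuous map $t\mapsto f_t$ from $\R$ to a compact subset of $\F$. It defines the nonautonomous equation
\begin{equation}\label{eq:main}
 x'=f_t(x)\,.
\end{equation}
An \emph{evolution map} is a map $V\colon x(s)\mapsto x(t)$, with $s\le t$, defined by \eqref{eq:main} for some environment on the open set of data whose solution stays in $X$ on $[s,t]$. A composition of evolution maps is an evolution map, since environments can be concatenated. We use freely the following standard facts \cite{henry,smith}. Evolution maps are $C^3$. If $t>s$, then $DV(x)z\gg0$ whenever $z\ge0$ and $z\ne0$. In a parabolic model they are globally defined, and they and their first three derivatives are bounded and uniformly continuous on bounded sets.

A solution $\tilde x\colon\R\to X$ of \eqref{eq:main} with values in a compact subset of $X$ is \emph{hyperbolic attractive} if the propagator of its variational equation satisfies $\|U(t,s)\|\le Ce^{-\lambda(t-s)}$ for $t\ge s$, with $\lambda>0$. It is then uniformly exponentially stable for \eqref{eq:main}. If $n=1$, it is \emph{hyperbolic repulsive} when it becomes hyperbolic attractive on reversing time, and \emph{hyperbolic} when it is of one of these two types.

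Let $L$ be the linearization of $f\in\F$ at an equilibrium. The theorems of Perron--Frobenius and Krein--Rutman provide a real eigenvalue $\lambda$, an eigenvector $v\gg0$ and a positive functional $\ell$ with $\ell(v)=1$ such that
\begin{equation}\label{eq:perron}
 \lim_{t\to\infty}e^{-\lambda t}e^{tL}=\ell(\cdot)\,v
\end{equation}
in operator norm. The equilibrium is \emph{linearly stable} if $\lambda<0$ and \emph{linearly unstable} if $\lambda>0$.

\subsection{Steering}
\begin{lemma}\label{lem:steer}
\begin{enumerate}[label=\rm(\roman*)]
\item In an ordinary model, given $x\in X$, there are $\theta>0$ and $f_1,\dots,f_j\in\F$, with local flows $\varphi^1,\dots,\varphi^j$, with this property: for every small $\varepsilon>0$ and all $x_1,x_2$ at distance at most $\theta\varepsilon$ from $x$, there are $t_i\in[0,\varepsilon]$ such that $\varphi^j_{t_j}\circ\dots\circ\varphi^1_{t_1}(x_1)=x_2$. Consequently, any point of $X$ is sent to any other by some evolution map.
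\item In a parabolic model, any equilibrium of an element of $\F$ is sent to any other such equilibrium by some evolution map.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \textbf{h2}, we can choose the fields so that the linear map $(t_1,\dots,t_j)\mapsto\sum_i t_if_i(x)$ has a right inverse $M$ and vanishes at some $w\in(0,1/2]^j$. Take $\theta$ so small that $\varepsilon w+Mz\in[0,\varepsilon]^j$ if $\|z\|\le4\theta\varepsilon$. With these times, the image of $x_1$ is $P(z)=x_1+z+O(\varepsilon^2)$. Hence $z\mapsto z-P(z)+x_2$ maps the ball $\|z\|\le 4\theta\varepsilon$ into itself, and Brouwer's theorem gives $z$ with $P(z)=x_2$. The last assertion follows because $X$ is connected.

(ii) Equilibria belong to the domain of the Neumann Laplacian in $E$. If $u(t)$, $0\le t\le1$, runs linearly from one to the other, it suffices to take $p_t=u'(t)-d\Delta u(t)-g(\cdot,u(t))$.
\end{proof}

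\subsection{The Schwarzian derivative}
For a real $C^3$ function $\Psi$ with $\Psi'>0$ we put
\[
 \Sc_2\Psi=\frac{\Psi''}{\Psi'}\,,\qquad
 \Sc\Psi=\Sc_3\Psi=\frac{\Psi'''}{\Psi'}-\frac32\Big(\frac{\Psi''}{\Psi'}\Big)^2=-2\,(\Psi')^{1/2}\big((\Psi')^{-1/2}\big)''\,.
\]
For $k=2,3$ we have the chain rule
\begin{equation}\label{eq:chain}
 \Sc_k(\Phi\circ\Psi)=(\Sc_k\Phi\circ\Psi)\,(\Psi')^{k-1}+\Sc_k\Psi\,.
\end{equation}
If $V_t$ is the evolution map of a scalar equation \eqref{eq:main} from time $0$ to time $t$, the variational equations yield
\begin{equation}\label{eq:flowS}
 \Sc_kV_t(x)=\int_0^tf_s^{(k)}(V_s(x))\,V_s'(x)^{k-1}\,ds\,.
\end{equation}
So, a scalar model is d-concave if and only if all its evolution maps have nonpositive Schwarzian derivative.

\begin{lemma}\label{lem:schw}
Let $\Psi\colon\R\to\R$ be $C^3$, with $\Psi'>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\Sc\Psi\le0$, then $\min\{\Psi(y)-\Psi(0),\,\Psi(0)-\Psi(-y)\}\le y\,\Psi'(0)$ for all $y>0$.
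\item If $\Psi$ is bounded, then $\Psi''$ takes both signs and $\Sc\Psi$ is negative somewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $(\Psi')^{-1/2}$ is convex, so that $\Psi'\le\Psi'(0)$ on one of the two half-lines with endpoint $0$. In (ii), $\Psi$ can be neither convex nor concave. If $\Sc\Psi\ge0$, then $(\Psi')^{-1/2}$ is positive and concave on $\R$, hence constant, which is impossible too.
\end{proof}

\section{An alternative for cooperative models}\label{sec:alt}
In this section the model is ordinary or parabolic. Each statement indicates which of the following conditions are required.
\begin{enumerate}
\item[\textbf{h3}] The model is \emph{coercive}: either it is parabolic, or $X=\R^n$ and for each compact $\F_0\subseteq\F$ there is $\varrho_0>0$ such that $f(\varrho\one)\ll0\ll f(-\varrho\one)$ for $f\in\F_0$ and $\varrho\ge\varrho_0$.
\item[\textbf{h4}] Some $f_\fa\in\F$ has a linearly stable equilibrium $\fa$, and some $f_\fr\in\F$ has a linearly unstable equilibrium $\fr$.
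\item[\textbf{h5}] All the solutions of $x'=f_\fa(x)$ tend to $\fa$.
\end{enumerate}
Conditions \textbf{h4} and \textbf{h5} are our notion of bistability: there is a threshold state in one constant environment, and a single possible outcome in another one.

Assume \textbf{h3}, and consider the environments with values in a compact set $\F_0$. Comparison with multiples of $\one$ and parabolic smoothing give three facts. The evolution maps are defined on $E$ and preserve the order. The solutions starting in a given bounded set lie in a fixed compact set after one unit of time. And all the bounded entire solutions take values in a fixed compact set.

\subsection{Scalar responses}
Assume \textbf{h4}. Let $A_t$ and $R_t$ be the local semiflows of $f_\fa$ and $f_\fr$, and let $B$ be the (open) basin of attraction of $\fa$. We denote the data of \eqref{eq:perron} by $(-\alpha,v_\fa,\ell_\fa)$ at $\fa$ and by $(\mu,v_\fr,\ell_\fr)$ at $\fr$, so that $\alpha,\mu>0$. The function $\fk$ of the next lemma is the dominant Koopman eigenfunction (see \cite{kr,sm} for ordinary equations), and $\fc$ parametrizes the principal unstable curve. We include a proof because the convergence statements are essential for us.

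\begin{lemma}\label{lem:kc}
Assume {\rm\textbf{h4}}. There are an open interval $I_\fc\ni0$ and $C^3$ maps $\fk\colon B\to\R$ and $\fc\colon I_\fc\to X$ such that
\begin{align}
 \lim_{t\to\infty}e^{\alpha t}(A_t(x)-\fa)&=\fk(x)\,v_\fa&&\text{for }x\in B\,,\label{eq:k}\\
 \lim_{t\to\infty}R_t(\fr+e^{-\mu t}z)&=\fc(\ell_\fr(z))&&\text{for }\ell_\fr(z)\in I_\fc\,,\label{eq:c}
\end{align}
locally uniformly together with the first three derivatives. In addition, $\fk(\fa)=0$, $\fc(0)=\fr$, $\fc'\gg0$, and $D\fk(x)z>0$ whenever $z\ge0$ and $z\neq0$.
\end{lemma}
\begin{proof}
In each case we move the equilibrium to $0$ and write the field as $Lx+h(x)$, with $h(0)=0$ and $Dh(0)=0$. For $0<\eta\le1$, put $h_\eta(z)=h(\eta z)/\eta$. On a small ball, $\|h_\eta(z)\|\le C\eta\|z\|^2$ and the first three derivatives of $h_\eta$ are $O(\eta)$.

At $\fa$, the operators $M(t)=e^{\alpha t}e^{tL}$ are uniformly bounded, and $z(t)=e^{\alpha t}A_t(x)$ solves
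\[
 z(t)=M(t)x+\int_0^tM(t-s)\,h_{e^{-\alpha s}}(z(s))\,ds\,.
\]
If $x$ is small, then $z(t)$ stays in the ball. Since $e^{-\alpha s}$ is integrable, Gronwall's inequality bounds the first three derivatives of $z(t)$ with respect to $x$, uniformly in $t$. Hence \eqref{eq:perron} gives \eqref{eq:k} on a ball, with $\fk(x)=\ell_\fa\big(x+\int_0^\infty h_{e^{-\alpha s}}(z(s))\,ds\big)$. In particular $D\fk(\fa)=\ell_\fa$. The semigroup property extends \eqref{eq:k} to $B$, and shows that $\fk=e^{\alpha t}\,\fk\circ A_t$. By \eqref{eq:k}, $D\fk(x)$ is a nonnegative functional. It is nonzero near $\fa$, and hence positive there on the vectors $z\gg0$. The equality $D\fk(x)z=e^{\alpha t}D\fk(A_tx)DA_t(x)z$, for large $t$, proves the assertion on $D\fk$.

At $\fr$, let $M(t)=e^{-\mu t}e^{tL}$. The function $w_t(s)=e^{-\mu s}R_{t+s}(e^{-\mu t}z)$ solves
\[
 w_t(s)=M(t+s)z+\int_{-t}^sM(s-\tau)\,h_{e^{\mu\tau}}(w_t(\tau))\,d\tau\,,\qquad -t\le s\le0\,.
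\]
We compare it with the solution of
\[
 w(s)=\ell_\fr(z)v_\fr+\int_{-\infty}^sM(s-\tau)\,h_{e^{\mu\tau}}(w(\tau))\,d\tau\,,\qquad s\le0\,.
\]
For small $z$, both equations are solved by contraction in a small ball, and the solutions and their first three derivatives with respect to $z$ are uniformly bounded. The difference $M(t+s)-\ell_\fr(\cdot)v_\fr$ is bounded and tends to $0$ for each $s$, the integral over $(-\infty,-t]$ is $O(e^{-\mu t})$, and the weight $e^{\mu\tau}$ is integrable. Gronwall's inequality and dominated convergence show that $w_t(s)\to w(s)$ uniformly in $z$, and then the same for the successive derivatives. As $w(0)$ depends only on $\ell_\fr(z)$, this proves \eqref{eq:c} for small $z$, with $\fc'(0)=v_\fr$ and $\fc(y)=R_t(\fc(e^{-\mu t}y))$. The last equality, for large $t$, extends $\fc$ and \eqref{eq:c} to the open interval $I_\fc$ of those $y$ for which its right-hand side exists. It also shows that $\fc'\gg0$.
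\end{proof}

\begin{definition}
A \emph{scalar response} is a function $\Psi=\fk\circ V\circ\fc$, where $V$ is an evolution map, considered on its natural open domain.
\end{definition}
Every response is $C^3$, with $\Psi'>0$. Under \textbf{h3}-\textbf{h5} we have $B=E$ and $I_\fc=\R$, and $\fc(\R)$ is relatively compact because it consists of bounded entire orbits. So, in this case, all the responses are defined on $\R$ and bounded.

\subsection{The two cases}
\begin{definition}\label{def:univ}
A model is \emph{universal} if there are a nondegenerate compact interval $I$, a $C^1$ curve $\fe\colon I\to X$ with $\fe'\gg0$, an open set $U$ with $\fe(\operatorname{int}I)\subseteq U\subseteq X$, a $C^1$ map $\pi\colon U\to I$ with $\pi\circ\fe=\mathrm{id}$ on $\operatorname{int}I$, and a compact set $\F_0\subseteq\F$, with the following property. For every $C^1$ map $\Phi\colon I\to\operatorname{int}I$ with $\Phi'>0$, the map $\fe\circ\Phi\circ\pi$ is a limit of evolution maps, uniformly on $U$ together with the first derivative. The corresponding environments take values in $\F_0$, and the corresponding solutions stay in a fixed bounded set with closure in $X$.
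\end{definition}

The meaning of this property for critical transitions is the following.

\begin{proposition}\label{prop:tipping}
If the model is universal, then for each $N$ there is a periodic environment with values in $\F_0$ having $N$ hyperbolic attractive solutions $\tilde x_1\ll\dots\ll\tilde x_N$ with the same period. Moreover, given any nondecreasing map $\iota$ of $\{1,\dots,N\}$ into itself, a stretch of environment of some length $t_0$ can be inserted at time $0$ in such a way that, for every $i$, the solution which equals $\tilde x_i(t)$ for $t\le0$ approaches $\tilde x_{\iota(i)}(t-t_0)$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Take $\Phi$ with fixed points $y_1<\dots<y_N$ at which $\Phi'<1$. The map $G=\fe\circ\Phi\circ\pi$ fixes $\fe(y_i)$, and its derivative there has rank one and spectral radius $\Phi'(y_i)$. For a suitable equivalent norm, $G$ contracts a small closed ball $B_i$ centered at $\fe(y_i)$, and we can assume that $B_1\ll\dots\ll B_N$. An evolution map $P$ which is $C^1$-close to $G$ is also a contraction of $B_i$ into itself, with a fixed point as close to $\fe(y_i)$ as we wish. Repeating its environment periodically proves the first assertion.

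For each of the finitely many maps $\iota$, choose $\Phi_\iota$ such that $\fe(\Phi_\iota(y_i))$ is interior to $B_{\iota(i)}$ for all $i$. If $P$ is close enough to $G$, an evolution map close to $\fe\circ\Phi_\iota\circ\pi$ sends the $i$th fixed point of $P$ into $B_{\iota(i)}$. Its environment is the required stretch.
\end{proof}

\begin{remark}\label{rm:cont}
If $\F$ is path-connected, the periodic environment can be taken continuous, with values in a possibly larger compact set. Indeed, replacing each jump by a fast enough passage along a path changes the period map little in the $C^1$ sense.
\end{remark}

Under \textbf{h3}-\textbf{h5}, we say that the model is in \textsc{Case D} if $\Sc\Psi\le0$ for every scalar response $\Psi$, and in \textsc{Case U} otherwise. Our main result shows in particular that this does not depend on the choice of $\fa$ and $\fr$.

\begin{theorem}\label{th:main}
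For an ordinary or parabolic model satisfying {\rm\textbf{h3}-\textbf{h5}}, the following assertions are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item The model is in \textsc{Case D}.
\item For each compact $\F_0\subseteq\F$ there is $N$ such that no environment with values in $\F_0$ has more than $N$ hyperbolic attractive solutions.
\item For each compact $\F_0\subseteq\F$ there is $\rho>0$ with this property. If $\tilde x$ is a hyperbolic attractive solution for an environment with values in $\F_0$ and $s\in\R$, then one of the sets
\[
 Q^+(s)=[\tilde x(s),\tilde x(s)+\rho\one]\,,\qquad Q^-(s)=[\tilde x(s)-\rho\one,\tilde x(s)]
\]
consists of data at time $s$ whose solutions approach $\tilde x$ as $t\to\infty$.
\item For each compact $\F_0\subseteq\F$, the number of hyperbolic attractive $T$-periodic solutions is bounded over all $T>0$ and all $T$-periodic environments with values in $\F_0$.
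\item The model is not universal.
\end{enumerate}
\end{theorem}
The proof occupies the next two subsections.

\subsection{The d-concave case}
\begin{proposition}\label{prop:D}
Assume {\rm\textbf{h3}-\textbf{h5}} and \textsc{Case D}. Then {\rm(b)} and {\rm(c)} hold. For a parabolic model, {\rm(c)} holds for all $\F_0$ with any $\rho>0$ such that $\fc(-y_0)+\rho\one\le\fr\le\fc(y_0)-\rho\one$ for some $y_0>0$.
\end{proposition}
\begin{proof}
Fix $\F_0$ and $y_0>0$, and let $J$ be a compact set containing the values of all the bounded entire solutions. We first find $\rho>0$ and curves $\fc_x\colon\R\to E$, for $x\in J$, such that $\fc_x'\gg0$, $\|\fc_x'(0)\|$ is bounded on $J$,
\begin{equation}\label{eq:cx}
 \fc_x(0)=x\,,\qquad \fc_x(-y_0)+\rho\one\le x\le\fc_x(y_0)-\rho\one\,,
\end{equation}
and $\Sc(\fk\circ V\circ\fc_x)\le0$ for every evolution map $V$.

In an ordinary model, we cover $J$ by finitely many balls as in Lemma~\ref{lem:steer}(i). We put $\fc_x=T_x\circ\fc$, where $T_x$ first sends $\fr$ to the center of a ball containing $x$, by a fixed evolution map, and then sends this center to $x$ as in the lemma. The maps $T_x$ belong to finitely many families which depend continuously on a parameter in a compact cube, and this gives the uniform bounds. The condition on $\Sc$ holds because $V\circ T_x$ is an evolution map.

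In a parabolic model, we put $\fc_x=\fc+x-\fr$, so that \eqref{eq:cx} holds for the values of $\rho$ in the statement. Let $T_\varepsilon$ be the time-$\varepsilon$ map for the input $p=(x-\fr)/\varepsilon$. The variation of constants formula and the strong continuity of the heat semigroup show that $T_\varepsilon(\fc(y))\to\fc_x(y)$ and $(T_\varepsilon\circ\fc)'(y)\to\fc'_x(y)$ for each $y$ as $\varepsilon\to0$. Therefore $((\fk\circ V\circ\fc_x)')^{-1/2}$ is a pointwise limit of convex functions, which proves the condition on $\Sc$.

Now let $\tilde x$ be hyperbolic attractive, and let $V_{t,s}$ be the evolution maps of its environment. We apply Lemma~\ref{lem:schw}(i) to $\Psi=\fk\circ V_{t,s}\circ\fc_{\tilde x(s)}$, for which
\[
 \Psi'(0)=D\fk(\tilde x(t))\,U(t,s)\,\fc'_{\tilde x(s)}(0)\le Ce^{-\lambda(t-s)}\,.
\]
By \eqref{eq:cx} and monotonicity, one of the two sets $Q^\pm(s)$, which we call $Q(t,s)$, satisfies
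\[
 |\fk(V_{t,s}(z))-\fk(\tilde x(t))|\le Cy_0\,e^{-\lambda(t-s)}\qquad\text{for all }z\in Q(t,s)\,.
\]
For $t-s\ge1$, the points $V_{t,s}(z)$ and $\tilde x(t)$ are comparable and lie in a fixed compact set. Since $\fk$ is continuous and takes different values at distinct comparable points, it follows that
\begin{equation}\label{eq:collapse}
 \sup_{z\in Q(t,s)}\|V_{t,s}(z)-\tilde x(t)\|\to0\qquad\text{as }t-s\to\infty\,.
\end{equation}
Taking $t$ large and using the uniform exponential stability of $\tilde x$, we get (c).

To prove (b), let $\tilde x_1,\dots,\tilde x_N$ be different hyperbolic attractive solutions. Two solutions which differ at one time differ at all earlier times, so we can fix $t$ such that the points $\tilde x_i(t)$ are distinct. By \eqref{eq:collapse}, the corresponding sets $Q_i(t,s)$ are pairwise disjoint if $-s$ is large. Each of them is a closed ball of radius $\rho/2$ with center in the compact set $(J+\frac\rho2\one)\cup(J-\frac\rho2\one)$. This bounds $N$ in terms of $J$ and $\rho$.
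\end{proof}

\subsection{The universal case}
Conditions \textbf{h3} and \textbf{h5} are not needed in the next theorem, and this will be important in Section~\ref{sec:scalar}.

\begin{theorem}\label{th:U}
Assume {\rm\textbf{h4}}, and assume that each of the inequalities
\begin{equation}\label{eq:four}
 \Psi''(y)>0\,,\qquad\Psi''(y)<0\,,\qquad\Sc\Psi(y)>0\,,\qquad\Sc\Psi(y)<0
\end{equation}
holds for some scalar response $\Psi$ at some point $y$. Then the model is universal. If it is an ordinary model, $\F_0$ can be taken finite.
\end{theorem}

A \emph{chain} is a composition $\Lambda_j\circ\Psi_j\circ\dots\circ\Lambda_1\circ\Psi_1\circ\Lambda_0$, with $j\ge 0$, considered on its natural domain, where the $\Psi_i$ are scalar responses and the $\Lambda_i$ are increasing affine maps of $\R$.

\begin{lemma}\label{lem:chains}
Fix four responses satisfying the respective inequalities \eqref{eq:four}. Every $C^1$ function with positive derivative on a compact interval is a $C^1$ limit of chains built with these responses.
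\end{lemma}
\begin{proof}
Call a function \emph{reachable} if, on each compact interval of its domain, it is a $C^1$ limit of such chains. This property is preserved by compositions and by $C^1$ limits on compact intervals. Let $\mathcal V$ be the set of polynomials $w$ such that the local flow maps $\varphi^w_t$ of $y'=w(y)$ are reachable for all $t\ge0$. Clearly, $\pm1$ and $\pm y$ belong to $\mathcal V$.

We use the following test. Let $\Phi_h$, for small $h>0$, be reachable functions whose domains exhaust $\R$ as $h\to0$, and suppose that $(\Phi_h-\mathrm{id})/h$ tends to a polynomial $w$ in $C^1$ on compact sets. Then $w\in\mathcal V$. Indeed, the iterate $\Phi_h^{\lfloor t/h\rfloor}$ tends to $\varphi^w_t$ in $C^1$ on compact subsets of the domain of $\varphi^w_t$, by the convergence of Euler's method for the equation and its variational equation.

The test applied to $\varphi_h^{w_1}\circ\varphi_h^{w_2}$ shows that $\mathcal V$ is a convex cone. Applied to the commutator of $\varphi_{\sqrt h}^{w_1}$ and $\varphi_{\sqrt h}^{w_2}$, it shows that $\pm(w_1w_2'-w_2w_1')\in\mathcal V$ if $\pm w_1,\pm w_2\in\mathcal V$.

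Suppose next that a reachable $C^3$ function satisfies $\Theta(y)=y+by^k+o(y^k)$ at $0$, with $k=2$ or $3$. The test applied to $y\mapsto\Theta(\varepsilon y)/\varepsilon$, with $h=\varepsilon^{k-1}$, gives $by^k\in\mathcal V$. Composing the first two responses with affine maps, we obtain such functions with $k=2$ and $b$ of either sign. Hence $\pm y^2\in\mathcal V$, and the M\"obius maps $y/(1-ty)$ are reachable for all real $t$. Composing the other two responses with affine maps and with these M\"obius maps, we obtain functions $\Theta$ with $k=3$ and $6b=\Sc\Theta(0)$. By \eqref{eq:chain}, these operations preserve the sign of the Schwarzian derivative. Hence $\pm y^3\in\mathcal V$. Taking $w_1=y^2$ and $w_2=y^k$ for $k\ge3$, we conclude inductively that $\mathcal V$ contains all the polynomials.

Finally, it suffices to reach a smooth function $\Phi$ with $\Phi'>0$ on a compact interval. The isotopy $(1-t)\,\mathrm{id}+t\Phi$ is generated by a smooth time-dependent vector field, which we extend to $\R$. We approximate it, in $C^1$ on a large interval and uniformly in $t\in[0,1]$, by fields which are polynomial in $y$ and piecewise constant in $t$. Their time-one maps are reachable and converge to $\Phi$ in $C^1$.
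\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:U}]
\emph{Step 1: localization.} In an ordinary model, approximating by step functions the environments of the four responses, we can assume that they take finitely many values. Each of the four inequalities involves only the fields near one trajectory, which tends to $\fr$ in the past and to $\fa$ in the future. Take an open box $X'$, relatively compact in $X$, which contains the closures of these trajectories. Take also a finite set $\F_0$ which contains $f_\fa$, $f_\fr$ and the values of the four environments, and which satisfies \textbf{h2} on $X'$. The model $(X',\F_0)$ satisfies the hypotheses, and we work with it. In a parabolic model, the environments built below take values in a fixed compact set by construction, and the solutions are bounded by coercivity.

\emph{Step 2: passing from $\fa$ to $\fr$.} We claim that, for $\Lambda(y)=\kappa y+\tau$ with $\kappa>0$, the map $\fc\circ\Lambda\circ\fk$ is a limit of evolution maps.

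Let $T$ be an evolution map with $T(\fa)=\fr$. There are evolution maps $P_\varepsilon$, for small $\varepsilon\in\R$, such that $P_\varepsilon\to R_1$ in $C^1$ near $\fr$ as $\varepsilon\to0$, and
\[
 P_\varepsilon(\fr)=\fr+\varepsilon v_\fr+o(\varepsilon)\,.
\]
In an ordinary model, we follow $R_1$ by a map from Lemma~\ref{lem:steer}(i). In a parabolic model, we take the time-one map after adding $\varepsilon\mu(e^\mu-1)^{-1}v_\fr$ to the input of $f_\fr$.

Put $v=DR_1(\fr)DT(\fa)v_\fa\gg0$, and define $s=s(t)$ by $e^{\mu t-\alpha s}\ell_\fr(v)=\kappa$. With $\varepsilon=\tau e^{-\mu t}$, it follows from \eqref{eq:k} that
\[
 Z_t(x):=e^{\mu t}\big(P_\varepsilon\circ T\circ A_s(x)-\fr\big)\longrightarrow\tau v_\fr+\kappa\,\fk(x)\,\frac{v}{\ell_\fr(v)}\qquad\text{as }t\to\infty\,,
\]
together with the first derivative. The value of $\ell_\fr$ at this limit is $\Lambda(\fk(x))$. So \eqref{eq:c} yields
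\begin{equation}\label{eq:passage}
 R_t\circ P_\varepsilon\circ T\circ A_s=R_t(\fr+e^{-\mu t}Z_t)\longrightarrow\fc\circ\Lambda\circ\fk\,.
\end{equation}
The convergence is $C^1$-uniform on any set on which \eqref{eq:k} is uniform, $D\fk$ is bounded, and $\Lambda\circ\fk$ stays in a compact subset of $I_\fc$, because then the limit of $Z_t$ takes values in a compact segment. In particular, it is $C^1$-uniform on a neighborhood of each compact subset of the domain of $\fc\circ\Lambda\circ\fk$.

\emph{Step 3: conclusion.} Let $T'$ be an evolution map with $T'(\fr)=\fa$. The response $\Psi_0=\fk\circ T'\circ\fc$ fixes $0$ and is locally invertible, and the curve $\fe=T'\circ\fc\circ\Psi_0^{-1}$ satisfies $\fe(0)=\fa$, $\fe'\gg0$ and $\fk\circ\fe=\mathrm{id}$. Take an open ball $U_0$ around $\fa$ on which \eqref{eq:k} is uniform and $D\fk$ is bounded, and $I=[-\eta,\eta]$ with $\fe(I)\subset U_0$. Let $U=\{x\in U_0\colon|\fk(x)|<\eta\}$ and $\pi=\fk|_U$.

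Let $\Theta$ be a chain defined on $I$, with $\Theta(I)\subset I_\fc$ and responses $\Psi_i=\fk\circ V_i\circ\fc$. On $U$,
\[
 \fc\circ\Theta\circ\fk=(\fc\circ\Lambda_j\circ\fk)\circ V_j\circ\dots\circ(\fc\circ\Lambda_1\circ\fk)\circ V_1\circ(\fc\circ\Lambda_0\circ\fk)\,.
\]
Each partial composition sends $U$ into a compact arc contained in the domain of the next factor. Hence, by \eqref{eq:passage}, $\fc\circ\Theta\circ\fk$ is a $C^1$-uniform limit on $U$ of evolution maps. Given $\Phi$ as in Definition~\ref{def:univ}, Lemma~\ref{lem:chains} provides chains $\Theta$ tending to $\Psi_0^{-1}\circ\Phi$ in $C^1(I)$. Then $T'\circ\fc\circ\Theta\circ\fk$ tends to $\fe\circ\Phi\circ\pi$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:D}, (a) implies (b) and (c). Obviously (b) implies (d). Also (c) implies (d), since the basins of different $T$-periodic solutions are disjoint, and by (c) they contain balls of radius $\rho/2$ with centers in a fixed compact set. Proposition~\ref{prop:tipping} shows that (d) implies (e). Finally, the response $\fk\circ\fc$ is defined on $\R$ and bounded, so that Lemma~\ref{lem:schw}(ii) provides three of the inequalities \eqref{eq:four}. If (a) fails, the remaining one also holds, and Theorem~\ref{th:U} shows that (e) fails.
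\end{proof}

\section{Scalar equations: a converse of the theorem of Pliss}\label{sec:scalar}
In this section, $X$ is an open interval and $\F$ is any set of $C^3$ functions on $X$ satisfying \textbf{h2}: at each point of $X$, some element of $\F$ is positive and some other is negative. For an arbitrary family, the result applies on each component of the open set where this happens. Given a locally Lipschitz function $q\colon X\to\R$ and $k\in\{1,2,3\}$, we put
\[
 L^q_kf=f^{(k)}+(k-1)\,q\,f'+q'f\,.
\]

\begin{theorem}\label{th:scalar}
The following assertions are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item There are $k\in\{1,2,3\}$, $\sigma\in\{1,-1\}$ and a locally Lipschitz function $q$ such that $\sigma L^q_kf\le0$ almost everywhere on $X$ for every $f\in\F$.
\item For each compact interval $J\subset X$ there is $N$ such that no environment has more than $N$ hyperbolic solutions with values in $J$.
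\item For each compact interval $J\subset X$, the number of hyperbolic attractive periodic solutions with values in $J$ is bounded over all periodic environments.
\item The model is not universal.
\end{enumerate}
In this case one can take $N=1$ if $k=1$, $N=2$ if $k=2$, and $N=3m$ if $k=3$, where $m$ is the number of intervals in a cover of $J$ by compact intervals on each of which
\begin{equation}\label{eq:hill}
 v''+\tfrac12\,q\,v=0
\end{equation}
has a positive solution.
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and Proposition~\ref{prop:tipping} shows that (c) implies (d).

\smallskip
(d)$\Rightarrow$(a). The flow of a convex combination of elements of $\F$ is a $C^1$ limit of evolution maps obtained by switching fast among these elements. So, if the convex hull of $\F$ is universal with a finite set $\F_0$, then $\F$ is universal. By Theorem~\ref{th:U}, it is therefore enough to prove (a) for a convex family $\F$ for which \textbf{h4} fails, or for which \textbf{h4} holds and one of the inequalities \eqref{eq:four} never occurs.

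Suppose that \textbf{h4} fails. Then there is $\sigma$ such that $\sigma f'(x)\le0$ whenever $f\in\F$ and $f(x)=0$. If $f(x)>0>g(x)$ with $f,g\in\F$, applying this to the convex combination of $f$ and $g$ which vanishes at $x$ gives $-\sigma g'(x)/g(x)\le-\sigma f'(x)/f(x)$. Hence
\[
 b(x)=\inf\{-\sigma f'(x)/f(x)\colon f\in\F,\ f(x)>0\}
\]
is locally bounded, and it satisfies $\sigma f'+bf\le0$ for all $f\in\F$. It is upper semicontinuous, and so measurable. Thus (a) holds with $k=1$ and $q$ a primitive of $\sigma b$.

Suppose now that \textbf{h4} holds and that $\sigma\Sc_k\Psi\le0$ for all the responses, for some $k\in\{2,3\}$ and some sign $\sigma$. We define
\[
 Q(x)=\sup\{\sigma\Sc_k(\fk\circ V)(x)\colon V\text{ is an evolution map with }V(x)\in B\}\,.
\]
By Lemma~\ref{lem:steer}, the set is nonempty and there is an evolution map $T$ with $T(\fr)=x$. Applying \eqref{eq:chain} at $0$ to the response $(\fk\circ V)\circ(T\circ\fc)$, we get
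\[
 \sigma\Sc_k(\fk\circ V)(x)\,\big((T\circ\fc)'(0)\big)^{k-1}+\sigma\Sc_k(T\circ\fc)(0)\le0\,.
\]
So $Q(x)$ is finite. If $W$ is an evolution map defined at $x$, restricting the supremum to the maps $V\circ W$ gives
\begin{equation}\label{eq:sub}
 Q(x)\ge Q(W(x))\,W'(x)^{k-1}+\sigma\Sc_kW(x)\,.
\end{equation}
Given $x_0$, take $f_\pm\in\F$ with $f_-(x_0)<0<f_+(x_0)$. Any $x_1$ near $x_0$ is sent to any $x_2$ near $x_0$ by a flow map $W$ of $f_+$ or $f_-$ in time $O(|x_1-x_2|)$. Then $W'(x_1)-1$ and, by \eqref{eq:flowS}, $\Sc_kW(x_1)$ are also $O(|x_1-x_2|)$. Using \eqref{eq:sub} in both directions, we see first that $Q$ is bounded near $x_0$, and then that it is Lipschitz near $x_0$. Finally, let $x$ be a point of differentiability of $Q$, and let $W$ be the time-$t$ map of any $f\in\F$. Differentiating \eqref{eq:sub} at $t=0^+$ gives $Q'f+(k-1)Qf'+\sigma f^{(k)}\le0$ at $x$. This is (a) with $q=\sigma Q$.

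\smallskip
(a)$\Rightarrow$(b). Reversing time if necessary, we assume that $\sigma=1$. A \emph{chart} is a function $h$ on a subinterval of $X$, with $h'>0$, such that $\log h'=q$ if $k=1$ and $\Sc_kh=q$ if $k=2,3$. For $k=1,2$ there is a chart on $X$. For $k=3$, a primitive of $v^{-2}$ is a chart wherever $v$ is a positive solution of \eqref{eq:hill}. The change of variable $y=h(x)$ takes $f$ to $g=(h'f)\circ h^{-1}$. The function $g^{(k-1)}$ is locally Lipschitz, and differentiating $g\circ h=h'f$ gives
\[
 (g^{(k)}\circ h)\,(h')^{k-1}=L^q_kf\qquad\text{almost everywhere}\,.
\]
So $g$ is nonincreasing, concave or d-concave for $k=1$, $2$ or $3$, respectively. In what follows, $x_1<x_2<x_3$ are solutions with values in $J$, $y_i=h(x_i)$, and $w_i$ is a positive solution of the variational equation of $x_i$. Note that $w_i(t)\to\infty$ as $t\to-\infty$ if $x_i$ is hyperbolic attractive, and as $t\to\infty$ if it is hyperbolic repulsive.

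Let $k=1$. In the variable $y$, distances between solutions do not increase, and this excludes repulsive solutions. If $x_1$ is hyperbolic attractive, there are $\eta,t_1>0$ such that any distance to $y_1$ not exceeding $\eta$ is at least halved in time $t_1$. Using an intermediate solution, we see that $\delta=y_2-y_1$ satisfies $\delta(s+t_1)\le\delta(s)-\frac12\min\{\eta,\delta(s)\}$. Then $\delta$ is unbounded as $s\to-\infty$, which is impossible. So there is at most one hyperbolic solution.

Let $k=2$. By concavity, $g_t'(y_2)\le\delta'/\delta\le g_t'(y_1)$. Hence $\delta$ would be unbounded if $x_1$ were attractive or $x_2$ were repulsive. So there is at most one hyperbolic solution of each type.

Let $k=3$, and let $\Delta(x,\cdot)$ be the solution of \eqref{eq:hill} with value $0$ and derivative $1$ at $x$. We say that $x<\bar x$ are \emph{close} if \eqref{eq:hill} has a positive solution on $[x,\bar x]$. By Sturm's theory, this means that $\Delta(x,\cdot)>0$ on $(x,\bar x]$. In a chart,
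\[
 \Delta(x,\bar x)=\frac{h(\bar x)-h(x)}{\sqrt{h'(x)\,h'(\bar x)}}\,.
\]
As long as the solutions involved are close, we consider
\[
 Z=\frac{w_1w_2}{\Delta(x_1,x_2)^2}\,,\qquad Y=\frac{w_2\,\Delta(x_1,x_3)}{\Delta(x_1,x_2)\,\Delta(x_2,x_3)}\,.
\]
Let $g_{ij}$ be the mean value of $g_t'$ on $[y_i,y_j]$. Since $h'(x_i)w_i$ solves the variational equation of $y_i$, a computation in a chart gives
\begin{align*}
 Z'/Z&=g_t'(y_1)+g_t'(y_2)-2g_{12}\le0\,,\\
 Y'/Y&=g_t'(y_2)+g_{13}-g_{12}-g_{23}=g_t'(y_2)-\frac{(y_3-y_2)g_{12}+(y_2-y_1)g_{23}}{y_3-y_1}\ge0\,.
\end{align*}
The first inequality holds because the concave function $g_t'$ lies above its chord, and the second one because it lies below a supporting line at $y_2$.

Two solutions which are close at one time remain close afterwards. Indeed, at the first time at which this failed, $\Delta(x_1,x_2)$ would vanish and $Z$ would blow up. They cannot both be repulsive, since $Z$ is nonincreasing and $\Delta$ is bounded on $J\times J$. Looking at any fixed time, we conclude that there are at most $m$ repulsive solutions.

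Suppose that there are $2m+1$ attractive ones. Then three of them lie in one interval of the cover along a sequence of times $s\to-\infty$. In a chart on this interval,
\[
 Y(s)=w_2(s)\,h'(x_2(s))\Big(\frac1{y_2(s)-y_1(s)}+\frac1{y_3(s)-y_2(s)}\Big)\longrightarrow\infty\,.
\]
But the three solutions are close at all times, so that $Y(s)\le Y(0)$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The d-concave equations correspond to $k=3$, $\sigma=1$ and $q=0$, for which $m=1$ and $N=3$. The dependence on $m$ cannot be removed. The family $\sin x-\varepsilon x+p$, $p\in\R$, satisfies (a) with $k=3$ and $q=1/2$, and its element with $p=0$ has as many simple zeros as we wish if $\varepsilon>0$ is small.
\end{remark}

\section{Populations subject to Allee effect}\label{sec:pop}
\subsection{The exact threshold for predation}
Let $\beta>0$. The equation
\begin{equation}\label{eq:holling}
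 x'=r(t)\,x\Big(1-\frac{x}{K(t)}\Big)\frac{x-S(t)}{K(t)}-\gamma(t)\,\frac{x^2}{\beta+x^2}
\end{equation}
is studied in \cite{dno}. Its coefficients are bounded and continuous, $r$ and $K$ have positive infimum, $S+K\ge0$ and $\gamma\ge0$. To ensure d-concavity, the analysis there is restricted to a range in which $\gamma K^2/r$ is below a constant approximately equal to $1.285\,\beta^{3/2}$. The next result shows that a restriction of this kind is unavoidable, and that the exact limit is
\[
 \theta_*=8\,(3-2\sqrt2)\,\beta^{3/2}\approx1.373\,\beta^{3/2}\,.
\]
Part (i) is the familiar case of a concave growth rate per individual. The new information is (ii).

\begin{theorem}\label{th:holling}
\begin{enumerate}[label=\rm(\roman*)]
\item If $\gamma K^2/r\le\theta_*$ at all times, then \eqref{eq:holling} has at most two hyperbolic solutions with positive infimum.
\item For every $\theta>\theta_*$ and every $N$, there are continuous periodic coefficients with $\gamma K^2/r\le\theta$ for which \eqref{eq:holling} has at least $N$ positive hyperbolic attractive periodic solutions.
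\end{enumerate}
\end{theorem}
\begin{proof}
Let $X=(0,\infty)$ and $\theta>0$, and let $\F$ consist of the positive multiples of
\[
 f(x)=x(K-x)(x-S)-\frac{\vartheta\,x^2}{\beta+x^2}\,,\qquad K>0\,,\quad S+K\ge0\,,\quad0\le\vartheta\le\theta\,.
\]
These are the right-hand sides of \eqref{eq:holling} with $\vartheta=\gamma K^2/r\le\theta$, and \textbf{h2} holds. For $q=-2/x$,
\[
 L^q_2f=x\Big(\frac fx\Big)''=-2x\Big(1-\vartheta\,\frac{x\,(3\beta-x^2)}{(\beta+x^2)^3}\Big)\,.
\]
The last fraction attains its maximum $1/\theta_*$ at $x=(\sqrt2-1)\sqrt\beta$. So $f/x$ is concave on $X$ if and only if $\vartheta\le\theta_*$, and (i) follows from Theorem~\ref{th:scalar}.

The set of parameters is path-connected. So, by Theorem~\ref{th:scalar} and Remark~\ref{rm:cont}, to prove (ii) it suffices to show that condition (a) of that theorem forces $\theta\le\theta_*$. The functions satisfying $\sigma L^q_kf\le0$ form a cone which is closed under $C^3$ convergence on compact sets. Taking $\vartheta=0$ and $K\to\infty$, we see that it contains $x(x-S)$ for all real $S$, and hence $x^2$ and $\pm x$. Taking $S=-K\to0$, we see that it contains $-x^3$ and $F(x)=-x^3-\theta x^2/(\beta+x^2)$. In particular, $L^q_kx=0$.

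If $k=1$, then $q'=-1/x$. So $L^q_1x^2=x$ and $L^q_1(-x^3)=-2x^2$ have opposite signs, which is impossible.

If $k=2$, then $q=C/x$, $L^q_2x^2=2+C$ and $L^q_2(-x^3)=-2(3+C)x$. Hence $\sigma=1$ and $C\le-2$. Since $L^q_2F\to-\theta(2+C)/\beta$ as $x\to0$, we must have $C=-2$. So $F/x$ is concave.

If $k=3$, then $q=C/x^2$, $L^q_3x^2=2C/x$ and $L^q_3(-x^3)=-6-4C$. Hence $\sigma=1$ and $C\le0$. Since $xL^q_3F\to-2C\theta/\beta$ as $x\to0$, we must have $C=0$. So $F'$ is concave, and so is $F(x)/x=\int_0^1F'(sx)\,ds$.

In the last two cases, the concavity of $F/x$ means that $\theta\le\theta_*$.
\end{proof}

\subsection{Migration or harvesting}\label{subsec:additive}
Consider $x'=g(x)+p(t)$, with a fixed $g\in C^3(\R)$ and an arbitrary input. Since $L^q_k(g+p)=L^q_kg+q'p$ for $p\in\R$, condition (a) of Theorem~\ref{th:scalar} forces $q$ to be constant. So the model is universal unless one of the functions $g'$, $g''+qg'$ and $g'''+2qg'$ does not change sign for some constant $q$.

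As an example, take the sigmoidal law $g(x)=-x+b\tanh x$ with $b>1$. This model is universal if and only if $b>3/2$. Indeed, the first two functions always change sign, as one sees near the two zeros of $g'$. With $s=\cosh^{-2}x\in(0,1]$,
\[
 g'''+2qg'=b\,(4s-6s^2)+2q\,(bs-1)\,.
\]
For $q=2$ this is at most $8b/3-4$, which is nonpositive if $b\le3/2$. If $b>3/2$, it is positive at $s=1/b$, while it is negative for small $s$ if $q>0$ and at $s=1$ if $q\le0$. The value $3/2$ appears in \cite{bg}, as a sufficient bound to determine the direction of a pitchfork bifurcation under sinusoidal forcing. Our result concerns general inputs, and it does not decide how many periodic solutions a sinusoidal one can produce.

\subsection{Dispersal in a continuous habitat}
We finally consider the parabolic model \eqref{eq:parab} with an \emph{N-shaped} reaction term $g=g(u)$. This means that $g'>0$ on an interval $(m_-,m_+)$, that $g'<0$ outside $[m_-,m_+]$, and that $\limsup_{|u|\to\infty}g'(u)<0$. The cubic $u(1-u)(u-a)$ with $0<a<1$ and the sigmoidal law above are examples.

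Conditions \textbf{h3}-\textbf{h5} hold with constant equilibria. We take as $\fa$ the unique zero of $g+p$ for a large constant $p$, which is globally attractive by comparison. We take $\fr=(m_-+m_+)/2$, with $p=-g(\fr)$. Then $v_\fa=v_\fr=\one$, and the curve $\fc$ consists of constant functions, whose values cover $[m_-,m_+]$.

\begin{theorem}\label{th:space}
Let $g$ be N-shaped.
\begin{enumerate}[label=\rm(\roman*)]
\item If $d$ is small enough, then the model is in \textsc{Case U}. In particular, uniformly bounded periodic inputs produce arbitrarily many hyperbolic attractive periodic solutions.
\item Assume that $g'$, $g''$ and $g'''$ are bounded, and that $\sup(g'''+2qg')<0$ for some constant $q$. If $d$ is large enough, then the model is in \textsc{Case D}.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\rho=(m_+-m_-)/2$. By Proposition~\ref{prop:D}, it suffices to find a linearly stable equilibrium $z$, for some input, which attracts neither $z+\rho\one$ nor $z-\rho\one$.

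Fix disjoint closed balls $B_\pm\subset\Omega$. Take nonzero smooth functions $w_\pm$ supported in $B_\pm$, and $\eta\in(0,\rho)$, such that $0\le w_\pm\le\rho$ and $\Delta w_\pm\ge w_\pm$ wherever $w_\pm\le\eta$. Rescaled copies of $\exp(-1/(1-|\xi|^2))$ have these properties. Let $d$ be so small that
\[
 d\,\|\Delta w_\pm\|<\min\{g(m_-+\eta)-g(m_-),\ g(m_+)-g(m_+-\eta)\}\,.
\]
If $z_-<m_-$ and $z_+>m_+$ are close enough to $m_-$ and $m_+$, then
\begin{equation}\label{eq:subsuper}
 d\Delta w_-+g(z_-+w_-)-g(z_-)\ge0\,,\qquad d\Delta w_++g(z_+)-g(z_+-w_+)\ge0\,.
\end{equation}
Indeed, where $w_\pm\ge\eta$ this follows from the choice of $d$ and continuity, and where $w_\pm\le\eta$ it holds as soon as $g'\ge-d$ on $[z_-,z_+]$.

Let $z\colon\bar\Omega\to[z_-,z_+]$ be smooth, equal to $z_-$ on $B_-$ and to $z_+$ outside a slightly larger ball. Then $g'(z)\le\max\{g'(z_-),g'(z_+)\}<0$ except on a thin shell, where $g'(z)$ is bounded. By the Sobolev inequality, the integral of $\phi^2$ over the shell is $o(1)\|\phi\|^2_{H^1}$ as its width tends to $0$. So the principal eigenvalue of $d\Delta+g'(z)$ is negative if the shell is thin enough, and $z$ is a linearly stable equilibrium for $p=-d\Delta z-g(z)$. By \eqref{eq:subsuper}, $z+w_-$ is a subsolution and $z-w_+$ is a supersolution. The solution starting at $z+\rho\one$ stays above the first one, and that starting at $z-\rho\one$ stays below the second one. Hence neither tends to $z$.

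(ii) Let the line of constant functions evolve under any environment. At each time $\tau$, its image has strictly positive tangent vectors. So it can be parametrized by the spatial mean $y$, as $y\one+\zeta(\tau,y)$ with $\zeta$ of mean zero. The mean of each solution satisfies the scalar equation $y'=G(\tau,y)$, where $G$ is the spatial mean of $g(y+\zeta(\tau,y))+p_\tau$.

Put $\zeta_j=\partial_y^j\zeta$, and let $\Pi$ be the projection on the functions of mean zero. By the variational equations, along each solution and in the mild sense, $\zeta_j'=d\Delta\zeta_j+H_j$ for $j=1,2,3$, where
\[
 H_1=\Pi\big(g'(y+\zeta)(1+\zeta_1)\big)-G_y\,\zeta_1\,,\qquad H_{j+1}=\partial_yH_j-G_y\,\zeta_{j+1}\,.
\]
As long as $\|\zeta_j\|\le1$ for $j=1,2,3$, the terms $H_j$ are bounded by a constant which depends only on $g$. On the functions of mean zero, $\|e^{\tau d\Delta}\|\le Ce^{-\lambda d\tau}$, with $C,\lambda>0$ depending only on $\Omega$. Since the $\zeta_j$ vanish initially, we get $\|\zeta_j\|=O(1/d)$ for large $d$, uniformly in the time and in the environment. Therefore $G_{yyy}+2qG_y$ differs by $O(1/d)$ from the mean of $(g'''+2qg')(y+\zeta)$, and it is negative if $d$ is large. By \eqref{eq:flowS}, the map $Y$ from the initial mean to the final mean satisfies
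\begin{equation}\label{eq:Y}
 \Sc Y+q\,(Y')^2-q\le0\,.
\end{equation}

Now fix an evolution map $V$, and let $Y$ correspond to $A_t\circ V\circ R_s$. By Lemma~\ref{lem:kc}, the functions $y\mapsto e^{\alpha t}\big(Y(\fr+e^{-\mu s}y)-\fa\big)$ tend to $\Psi=\fk\circ V\circ\fc$ in $C^3$ on compact sets as $s,t\to\infty$. In particular, $e^{-\mu s}\,Y'(\fr+e^{-\mu s}y)\to0$. By \eqref{eq:chain} and \eqref{eq:Y}, their Schwarzian derivatives are at most $|q|\big(e^{-2\mu s}+(e^{-\mu s}Y')^2\big)$, which tends to $0$. So $\Sc\Psi\le0$.
\end{proof}

By Subsection~\ref{subsec:additive}, both parts apply to $g(u)=-u+b\tanh u$ with $1<b<3/2$. For this growth law, a population which disperses fast has a bounded number of stable regimes under inputs of a given compact range, each with a basin of definite size. If it disperses slowly, the timing of the inputs alone can create any number of stable regimes and any monotone pattern of critical transitions among them.

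\begin{thebibliography}{99}
\bibitem{ac} A.A. Agrachev, M. Caponigro, Controllability on the group of diffeomorphisms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{26} (2009).
\bibitem{ast} M. Asaoka, K. Shinohara, D. Turaev, Degenerate behavior in non-hyperbolic semigroup actions on the interval: fast growth of periodic points and universal dynamics, \emph{Math. Ann.} \textbf{368} (2017); arXiv:1506.07279.
\bibitem{ast2} M. Asaoka, K. Shinohara, D. Turaev, Fast growth of the number of periodic points arising from heterodimensional connections, \emph{Compos. Math.} \textbf{157} (2021).
\bibitem{apw} P. Ashwin, C. Perryman, S. Wieczorek, Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping, \emph{Nonlinearity} \textbf{30} (2017).
\bibitem{bg} G. Berkolaiko, M. Grinfeld, Multiplicity of periodic solutions in bistable equations, \emph{Proc. R. Soc. A} \textbf{462} (2006); arXiv:cond-mat/0310735.
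\bibitem{clt} G. Contreras, A.O. Lopes, Ph. Thieullen, Lyapunov minimizing measures for expanding maps of the circle, \emph{Ergodic Theory Dynam. Systems} \textbf{21} (2001).
\bibitem{dno1} J. Due\~nas, C. N\'u\~nez, R. Obaya, Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar ordinary differential equations, \emph{J. Differential Equations} \textbf{361} (2023).
\bibitem{dno} J. Due\~nas, C. N\'u\~nez, R. Obaya, Critical transitions in d-concave nonautonomous scalar ordinary differential equations appearing in population dynamics, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{22} (2023); arXiv:2212.11621.
\bibitem{dno3} J. Due\~nas, C. N\'u\~nez, R. Obaya, Critical transitions for asymptotically concave or d-concave nonautonomous differential equations with applications in ecology, \emph{J. Nonlinear Sci.} \textbf{34} (2024).
\bibitem{gasull} A. Gasull, From Abel's differential equations to Hilbert's 16th problem, \emph{S\~ao Paulo J. Math. Sci.} (2024), doi:10.1007/s40863-024-00471-2.
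\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{jager} T.H. J\"ager, Quasiperiodically forced interval maps with negative Schwarzian derivative, \emph{Nonlinearity} \textbf{16} (2003).
\bibitem{kr} M.D. Kvalheim, S. Revzen, Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits, arXiv:1911.11996.
\bibitem{lins} A. Lins Neto, On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$, \emph{Invent. Math.} \textbf{59} (1980).
\bibitem{lnor} I.P. Longo, C. N\'u\~nez, R. Obaya, M. Rasmussen, Rate-induced tipping and saddle-node bifurcation for quadratic differential equations with nonautonomous asymptotic dynamics, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{20} (2021).
\bibitem{mst} I. Malta, N.C. Saldanha, C. Tomei, Morin singularities and global geometry in a class of ordinary differential operators, \emph{Topol. Methods Nonlinear Anal.} \textbf{10} (1997); arXiv:0710.1774.
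\bibitem{panov} A.A. Panov, On the diversity of Poincar\'e mappings for cubic equations with variable coefficients, \emph{Funct. Anal. Appl.} \textbf{33} (1999).
\bibitem{pliss} V.A. Pliss, \emph{Nonlocal Problems of the Theory of Oscillations}, Academic Press, 1966.
\bibitem{scheffer} M. Scheffer, \emph{Critical Transitions in Nature and Society}, Princeton University Press, 2009.
\bibitem{singer} D. Singer, Stable orbits and bifurcation of maps of the interval, \emph{SIAM J. Appl. Math.} \textbf{35} (1978).
\bibitem{smith} H.L. Smith, \emph{Monotone Dynamical Systems}, Math. Surveys Monogr. 41, Amer. Math. Soc., 1995.
\bibitem{sm} A. Sootla, A. Mauroy, Geometric properties of isostables and basins of attraction of monotone systems, arXiv:1705.02853.
\end{thebibliography}
\end{document}
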